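# The 28-th homotopy group of $R_{11}$ and the 29-th homotopy groups of $R_{11},\dots,R_{14}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the $n$-th rotation group. We prove that $\pi_{28}(R_{11})\cong\mathbb Z_4\oplus(\mathbb Z_2)^3$, which removes the last ambiguity in the groups $\pi_k(R_n)$ with $k\le 28$. We also compute $\pi_{29}(R_n)$, with generators, for $11\le n\le14$. The proofs descend from the metastable range through Stiefel manifolds.

## 1. Introduction and statements of results

The groups $\pi_k(R_n)$ with $k\le22$ are known through work of Steenrod, Sugawara, Kervaire, Mimura, Kachi, Mukai, Hirato and others; references are given in [HL]. There Hirato, Lee, Miyauchi, Mukai and Ohara computed the cases $k=23$ and $24$. The recent book [Y] by Yang and these five authors continues up to $k=29$, and its preface records two gaps. Two structures remain possible for $\pi_{28}(R_{11})$, and $\pi_{29}(R_n)$ is undetermined for $7\le n\le14$.

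This paper closes the first gap and the upper half of the second. The groups $\pi_{29}(R_n)$ with $7\le n\le10$ are not determined here. No computation of [Y] is used.

Write $\pi^n_k$ and $R^n_k$ for the 2-localizations of $\pi_k(S^n)$ and $\pi_k(R_n)$. Generators carry Toda's names [T], often without subscripts. The connecting map of $R_n\to R_{n+1}\to S^n$ is $\Delta:\pi^n_{k+1}\to R^n_k$. A lift of $\gamma\in\pi^n_k$ to $R^{n+1}_k$ is written $[\gamma]$, and its image in $R^m_k$ is $[\gamma]_m$.

**Theorem 1.1.** $\pi_{28}(R_{11})\cong\mathbb Z_4\oplus(\mathbb Z_2)^3$. The only nonzero element divisible by $2$ is $\Delta\lambda'$.

**Theorem 1.2.** There is $\alpha_{11}\in\pi_{29}(R_{11})$, with images $\alpha_n\in\pi_{29}(R_n)$, such that:

1. $\pi_{29}(R_{11})=\mathbb Z_{16}\{\alpha_{11}\}\oplus\mathbb Z_4\{a'\}\oplus\mathbb Z_2\{m'\}\oplus\mathbb Z_2\{\Delta\bar\sigma_{11}\}$, where $a'$ and $m'$ map to $\Delta([\iota_{12},\iota_{12}]\sigma_{23})$ and $\Delta(\eta_{12}\bar\mu_{13})$ in $\pi_{29}(R_{12})$;
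2. $\pi_{29}(R_{12})=\mathbb Z_{16}\{\alpha_{12}\}\oplus\mathbb Z_8\{\Delta\xi_{12}\}\oplus\mathbb Z_4\{\Delta([\iota_{12},\iota_{12}]\sigma_{23})\}\oplus\mathbb Z_2\{\Delta(\eta_{12}\bar\mu_{13})\}\oplus\mathbb Z_2\{[\eta_{11}]\varepsilon^*_{12}\}\oplus\mathbb Z_2\{[\eta_{11}]\bar\mu_{12}\}$, for a suitable lift $[\eta_{11}]$;
3. $\pi_{29}(R_{13})=\mathbb Z_8\{\alpha_{13}\}\oplus\mathbb Z_2\{\Delta\bar\mu_{13}\}$;
4. $\pi_{29}(R_{14})=\mathbb Z_4\{\alpha_{14}\}$, where $2\alpha_{14}=\Delta\omega_{14}$.

The calculation in [HL] climbs up from $R_3$. We work downward from $R_{16}$, comparing Stiefel manifolds with stunted projective spaces as James [J] and Barratt and Mahowald [BM] did. Our groups lie beyond the range where this comparison is an isomorphism. The discrepancy is handled by Toda brackets, the Kervaire class $\theta_4$, and a variant of Adams's $e$-invariant built from the spin representation.

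## 2. Recollection of fundamental facts

Everything is localized at $2$ until Section 6.

**Spheres.** The following facts are in [T, Chapters VII, X, XII, XIV] and [MM, §§1–2]. The relation $\nu_7\sigma_{10}^2=0$ is in [HL, §2].

| $m$ | $\pi^m_{29}$ | $\pi^m_{30}$ |
|---|---|---|
| 11 | $\mathbb Z_8\{\xi'\}\oplus\mathbb Z_4\{\xi'+\lambda'\}\oplus\mathbb Z_2\{\eta\bar\mu\}$ | $\operatorname{span}(\bar\zeta,\bar\sigma,\xi'\eta,\lambda'\eta)$ |
| 12 | $\operatorname{span}(\varepsilon^*,\sigma\eta\mu,\nu\kappa,\bar\mu)\cong(\mathbb Z_2)^4$ | $\operatorname{span}(\xi_{12})+E\pi^{11}_{29}$ |
| 13 | $\mathbb Z_2\{\sigma\mu\}$ | $E\pi^{12}_{29}$ |
| 14 | $\mathbb Z_{32}\{\rho\}\oplus\mathbb Z_2\{\eta\kappa\}$ | $\mathbb Z_8\{\omega\}\oplus\mathbb Z_2\{\sigma\mu\}$ |
| 15 | $\mathbb Z_4\{\sigma^2\}\oplus\mathbb Z_2\{\kappa\}$ | $\mathbb Z_{32}\{\rho\}\oplus\mathbb Z_2\{\eta\kappa\}$ |
| 16 | $0$ | $\mathbb Z_2\{\sigma^2\}\oplus\mathbb Z_2\{\kappa\}$ |

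Also $\pi^{14}_{31}=E^2\pi^{12}_{29}$ and $\pi^{16}_{31}=\operatorname{span}([\iota_{16},\iota_{16}],\rho,\eta\kappa)$.

**(2.1)** $E^\infty$ is onto on the right column of the table and on $\pi^{15}_{31},\pi^{16}_{31}$. It is injective on $\pi^{11}_{22},\pi^{11}_{27},\pi^{11}_{28},\pi^{12}_{27}$, and on the groups of the table other than $\pi^{11}_{30}$, $\pi^{12}_{30}$ and the following three. Its kernels on $\pi^{11}_{29}$, $\pi^{15}_{29}$ and $\pi^{14}_{30}$ are $\mathbb Z_8\{\lambda'+2\xi'\}$, $\mathbb Z_2\{2\sigma^2\}$ and $\mathbb Z_4\{2\omega\}=\mathbb Z_4\{[\iota_{14},\iota_{14}]\nu\}$.

**(2.2)** We have $E\pi^{10}_{28}=\operatorname{span}(2\xi',2\lambda',\eta\bar\mu)$, $H\xi'=\eta\sigma$, $H\lambda'=\varepsilon$, $E^2\xi'=2\xi_{13}$ and $8\xi_{13}=0$. Stably, $\xi_{12}=-\nu^*$ and $\lambda'=4\nu^*$. The sequence $0\to\pi^{11}_{29}\xrightarrow{E}\pi^{12}_{30}\xrightarrow{H}\mathbb Z_{16}\{\sigma_{23}\}\to0$ is exact.

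**(2.3)** We have $\theta\in\{\sigma_{12},\nu_{19},\eta_{22}\}_2$, $\xi_{12}\in\{\sigma_{12},\nu_{19},\sigma_{22}\}_2$, $\pi^{11}_{23}=\mathbb Z_2\{\theta'\}$, $H\theta'=\eta^2$ and $P\eta_{21}=2\sigma_{10}\nu_{17}\ne0$. The composites $\nu_{11}\sigma_{14}$, $\nu_7\sigma_{10}^2$, $\eta_9\sigma_{10}^2$ and $\nu_{11}\rho_{14}$ vanish.

We use the stable stems $\pi^s_k$ for $k\le22$ [T], [MT], [Mi]. In particular,
$$\pi^s_{16}=\operatorname{span}(\eta^*,\eta\rho),\qquad \pi^s_{17}=\operatorname{span}(\eta\eta^*,\eta^2\rho,\nu\kappa,\bar\mu)\cong(\mathbb Z_2)^4,$$
$$\pi^s_{18}=\mathbb Z_8\{\nu^*\}\oplus\mathbb Z_2\{\eta\bar\mu\},\qquad \pi^s_{19}=\mathbb Z_8\{\bar\zeta\}\oplus\mathbb Z_2\{\bar\sigma\}.$$
Here $\sigma\mu=\eta\rho$, $\omega\equiv\eta^*\bmod\eta\rho$, $\varepsilon^*=\eta\omega$, $\eta\varepsilon^*=4\nu^*$ and $\eta^2\bar\mu=4\bar\zeta$. We also use the brackets
$$\nu^2\in\langle\eta,\nu,\eta\rangle,\quad \varepsilon\in\langle\eta,2,\nu^2\rangle,\quad\mu\in\langle\eta,2,8\sigma\rangle,\quad\zeta\in\langle2,\eta,\eta\varepsilon\rangle,\quad\eta^*\in\langle\eta,2,\sigma^2\rangle.$$
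The bracket $\langle\eta,2,16\rho\rangle$ has nonzero real $d$-invariant [A1, §12], so it does not meet $\eta\pi^s_{16}$. The bracket $\langle2,\eta,\eta\kappa\rangle$ is $\nu\kappa$ modulo $\eta^2\rho$ and $\bar\mu$; this is Moss's theorem applied to $d_2e_0=h_1^2d_0$ and $h_0e_0=h_2d_0$.

For $x=\nu^2$ or $\sigma^2$ we have $\eta\langle2,\eta,x\rangle=2\nu x=0$. Multiplication by $\eta$ is injective on $\pi^s_8$ and $\pi^s_{16}$, so $\langle2,\eta,x\rangle=0$. The Jacobi identity then gives
$$\langle\eta,\nu^2,2\rangle=\varepsilon+\operatorname{span}(\eta\sigma),\qquad\langle\eta,\sigma^2,2\rangle=\eta^*+\operatorname{span}(\eta\rho).\tag{2.4}$$

The letter $i$ denotes the inclusion of a bottom cell. In the mod 2 Moore spectrum, a lift $\tilde x$ of an element $x$ of order $2$ satisfies
$$2\tilde x=i\eta x.\tag{2.5}$$

**Stiefel manifolds.** Put $V_n^m=R_{m+1}/R_n$ and $P_n^m=\mathbb RP^m/\mathbb RP^{n-1}\subset V_n^m$, omitting $m$ when it is infinite. All connecting maps of the fibrations $V_n^l\to V_n^m\to V_{l+1}^m$ are written $\partial$. An element keeps its name under inclusions and projections. By Bott periodicity,
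$$\pi_{k+1}(V_n)\cong R^n_k\qquad(k=21,28,29),\tag{2.6}$$
and $i\gamma$ corresponds to $\Delta\gamma$.

The James maps $r:V_n^m\to\Omega^\infty\Sigma^\infty P_n^m$ extend the inclusion of $P_n^m$ [J]; they are also the first Taylor approximations of [W]. They carry the fibrations above to those obtained from the cofibrations $P_n^l\to P_n^m\to P_{l+1}^m$. We call $r(x)\in\pi^s_k(P_n^m)$ the *stable class* of $x$. On $\pi_k$, the map $r$ is bijective for $k\le2n-2$, and it is $E^\infty$ when $m=n$. Its fibres $F_n^m$ form fibre sequences in the same way.

Put $X_n=V_n^{14}$ and $W_n=V_n^{15}$. The vector fields on $S^{15}$ give a section $s\in\pi_{15}(W_9)$, so
$$\pi_k(W_n)=\pi_k(X_n)\oplus s\circ\pi^{15}_k\qquad(9\le n\le14).$$
Define $t\in\pi_{15}(X_{11})$ by $\partial\iota_{16}=2s-t$. Steenrod squares in $H^*(P_n)$ show the following.

- $P_{11}^{14}$ is the mapping cone of a map $S^{11}\vee S^{13}\to C_{11}$ of degree $2$ on both cells, where $C_m=S^m\cup_\eta e^{m+2}$. The complex $P_7^{10}$ has the same form.
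- $P_{12}^{14}\simeq S^{12}\vee P_{13}^{14}$. Let $s_{13}$ be the inclusion of the 13-cell.
- $t$ projects to $\eta_{14}$, and its component on $S^{12}\subset P_{12}^{14}$ is an odd multiple of $\nu$.

**Real $K$-homology** [M1]. Let $n$ be odd. Then $ko_{4k-1}(P_n)$ is cyclic, and its generator is detected on the $(4k-1)$-cell. The operation $\psi^3$ acts by $3^{2k}$. We need
$$ko_{15}(P_{11})\cong\mathbb Z_{16},\qquad ko_{31}(P_n)\cong\mathbb Z_{512},\ \mathbb Z_{256},\ \mathbb Z_{32}\quad(n=15,17,23).$$
Spherical classes are fixed by $\psi^3$, and $3^{16}-1$ is $64$ times an odd number. Therefore:

**(2.7)** Spherical classes in $ko_{31}(P_{17})$ are divisible by $4$, and those in $ko_{31}(P_{15})$ are divisible by $8$.

**Lemma 2.1.** Let $A\to Y\xrightarrow{q}\Sigma B$ be a cofibration. If $x\in\pi_k(Y)$ and $qx=0$, then $Ex$ comes from $\pi_{k+1}(\Sigma A)$.

*Proof.* A coextension of $x$ to the cone $C_q\simeq\Sigma A$ maps to $\pm Ex$ in $\Sigma Y$. □

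## 3. Some homotopy groups of Stiefel manifolds

Let $d:\pi^{12}_{k+1}\to\pi^{11}_k$ be the connecting map of $V_{11}^{12}$. Stably it is multiplication by $2$.

**Lemma 3.1.**

1. $d\theta=\theta'$, $H(d\xi_{12})=\eta\sigma$, and $d(E\gamma)=2\gamma$ for $\gamma\in\pi^{11}_{29}$. Moreover $d\pi^{12}_{30}=\operatorname{span}(\xi',2\lambda')$.
2. The element $a=2\xi_{12}-E\xi'$ is an odd multiple of $[\iota_{12},\iota_{12}]\sigma_{23}$. It has order $16$ and generates $\ker d\cap\ker E^\infty$ in $\pi^{12}_{30}$. Also
$$\pi^{12}_{30}/(4a)=\mathbb Z_8\{\xi_{12}\}\oplus\mathbb Z_4\{a\}\oplus\mathbb Z_4\{E\lambda'\}\oplus\mathbb Z_2\{\eta\bar\mu\}.$$

*Proof.* (1) For $x=\eta$ or $\sigma$ we have $d\{\sigma_{12},\nu_{19},x_{22}\}_2\subset\pm\{2\sigma_{11},\nu_{18},x_{21}\}_1$. By [T, Proposition 2.6] and (2.3), the right side has Hopf invariant $\eta_{21}x_{22}$. This proves the first two formulas. Next, $d(E\gamma)=2\iota_{11}\circ\gamma$, which is $2\gamma$ because $E$ is injective on $\pi^{11}_{29}$. Finally, $d\xi_{12}\equiv\xi'\bmod E\pi^{10}_{28}$, and its stable class $-2\nu^*$ excludes a term $\eta\bar\mu$.

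(2) The element $a$ lies in $\ker E$, which is generated by $[\iota_{12},\iota_{12}]\sigma$. Both elements have Hopf invariant twice a generator, so each is an odd multiple of the other. The nonzero element $4E\xi'=4E\lambda'$ of $\ker E$ has trivial Hopf invariant. Hence it equals $8a$, and $a$ has order $16$. Since $8\xi_{12}=4a+4E\xi'$ and $|\pi^{12}_{30}|=2^{10}$, the quotient is as stated.

The element $d[\iota_{12},\iota_{12}]\in\pi^{11}_{22}$ is stably trivial, hence zero, so $da=0$. The kernel of $E^\infty$ is spanned by $a$ and $E(\lambda'+2\xi')$. The only multiples of the latter killed by $d$ are $0$ and $8a$. □

The next proposition contains the extension behind Theorem 1.1.

**Proposition 3.2.** $\pi_{29}(V_{11}^{13})\cong\mathbb Z_4\oplus(\mathbb Z_2)^3$, and $i\lambda'$ is its nonzero element divisible by $2$. The kernel of $i$ on $\pi^{11}_{29}$ is $\operatorname{span}(\xi',2\lambda',\eta\bar\mu)$.

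*Proof.* The map $d$ vanishes on $\pi^{12}_{29}$, because it does so stably and $\pi^{11}_{28}$ injects. Thus $\pi_{29}(V_{11}^{12})$ is an extension of $\pi^{12}_{29}$ by $\mathbb Z_2\{i\lambda'\}\oplus\mathbb Z_2\{i\eta\bar\mu\}$.

We have $\partial\iota_{13}=i\eta_{11}$, so $\partial\pi^{13}_{30}=i\eta_{11}\circ\pi^{12}_{29}$. For $\gamma\in\pi^{12}_{29}$,
$$H(\eta_{11}\gamma)=\eta^2H\gamma\in\eta^2\pi^s_6=0.$$
Hence $\partial\pi^{13}_{30}=\mathbb Z_2\{i\eta\bar\mu\}$. Also $\partial(\sigma_{13}\mu)$ has the nonzero stable class $i\eta^2\rho$. We obtain the stated kernel and an exact sequence
$$0\to\mathbb Z_2\{i\lambda'\}\to\pi_{29}(V_{11}^{13})\to(\mathbb Z_2)^4\to0.$$
It remains to divide $i\lambda'$ by $2$.

Put $L=S^{23}\cup_\nu e^{27}$, and let $\tilde\eta$ be the generator of $\pi_{28}(L)\cong\mathbb Z_2$, a coextension of $\eta$. Put $K=L\cup_{\tilde\eta}e^{29}$, and choose $k:S^{29}\to K$ of degree $2$ on the top cell. These complexes and maps are suspensions.

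The element $\theta\nu_{24}\in\pi^{12}_{27}$ is stably trivial, hence zero. So the adjoint of $\theta$ extends to $\bar\theta:L\to\Omega S^{12}$. Let $\delta:\Omega S^{12}\to S^{11}$ induce $d$. Since $\delta\bar\theta\tilde\eta\in d\pi^{12}_{29}=0$, the map $\delta\bar\theta$ extends to $f:K\to S^{11}$. As $i\delta$ is null, $if$ factors through $K/L=S^{29}$. Therefore $ifk$ is divisible by $2$.

Now $H(fk)=H(f)k$, and $H(f):K\to S^{21}$ restricts to $H\theta'=\eta^2$ on $S^{23}$. We claim that $hk\equiv\varepsilon\bmod\eta\sigma$ for every extension $h:K\to S^{21}$ of $\eta^2$. This is a stable question.

Two extensions differ by a map on $S^{27}\cup_\eta e^{29}$. This changes $hk$ by an element of $\langle x,\eta,2\rangle=0$, where $x\in\pi^s_6$. So it suffices to treat one extension. Extend $\eta_{22}$ to $\bar\eta:L\to S^{22}$. Then $\bar\eta\tilde\eta=\nu^2$, which gives a map $K\to S^{22}\cup_{\nu^2}e^{29}$ of degree $1$ on the top cell. Follow it by an extension of $\eta_{21}$. For the resulting $h$ we have $hk\in\langle\eta,\nu^2,2\rangle$, and (2.4) proves the claim.

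By (2.2), $fk\equiv\lambda'$ modulo $\ker i$. Hence $i\lambda'=ifk$. □

**Lemma 3.3.** $t\sigma_{15}^2=0$ in $\pi_{29}(X_{11})$, and $\pi_{16}(X_{11})\circ\sigma_{16}^2=0$.

*Proof.* By Freudenthal's theorem, $P_{11}^{14}\simeq\Sigma^5Z$, where $Z$ is the cone of a map $S^6\vee S^8\to C_6$, and $t=E^5t_0$. The projection of $t_0$ to $S^7\vee S^9$ has components a multiple of $\nu_7$ and $\eta_9$. By (2.3), $t_0\sigma^2_{10}$ projects to zero. So $E(t_0\sigma_{10}^2)$ comes from some $v\in\pi_{25}(C_7)$, by Lemma 2.1.

The projection $v'\in\pi^9_{25}$ of $v$ is stably killed by $\eta$. Hence $E^\infty v'=0$, and $E^2v'=0$ by (2.1). Lemma 2.1 now shows that $E^3v$ comes from $\pi^{10}_{28}$. Thus $t\sigma^2$, the image of $E^4v$, lies in $iE\pi^{10}_{28}$. This group is zero by Proposition 3.2.

An element of $\pi_{16}(X_{11})$ is a multiple of $t\eta$ plus a coextension $\tilde\nu\in\pi_{16}(C_{11})$ of a multiple of $\nu_{12}$. We have $\eta_{15}\sigma_{16}^2=0$. Also $\nu_{12}\sigma_{15}=0$, so $\tilde\nu\sigma\in i\pi^{11}_{23}$, which vanishes because $\theta'=d\theta$. □

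**Lemma 3.4.**

1. $\pi_{29}(F_{11}^{16})$ and $\pi_{29}(F_{11})$ are quotients of $(\mathbb Z_2)^2$. The map $\pi_{30}(F_{11}^{14})\to\pi_{30}(F_{11})$ is onto.
2. There are $\beta\in\pi^s_{30}(P_{11}^{16})$ and $b\in\pi_{30}(X_{11})$ with $r(b)=2\beta$, such that the projection of $b$ to $\pi^{14}_{30}$ is stably $\eta^*$ modulo $\eta\rho$.

*Proof.* (1) By (2.1), $\pi_{29}(F_m^m)$ is $\mathbb Z_8\{\lambda'+2\xi'\}$ for $m=11$, is $\mathbb Z_2$ for $m=15$, and vanishes for $m=12,13,14,16$.

The element $E(\lambda'+2\xi')$ lifts to $\pi_{30}(F_{12}^{12})$, and its boundary is $2(\lambda'+2\xi')$. So $\pi_{29}(F_{11}^{14})$ has order at most $2$. The section $s$ induces a splitting $\pi_{29}(F_{11}^{15})=\pi_{29}(F_{11}^{14})\oplus\mathbb Z_2$. This group maps onto the two groups in the statement, since $F_{17}$ is 32-connected. The last assertion follows in the same way from $\pi_{30}(F_m^m)=0$ for $m=15,16$.

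(2) By Lemma 3.3, $(2s-t)\sigma^2$ is stably trivial. Let $\beta$ be a stable coextension of $\sigma^2$ on the 16-cell. By (1), $2\beta=r(b)$ for some $b\in\pi_{30}(V_{11}^{16})$.

The projection of $b$ to $\pi^{16}_{30}$ is $2\sigma^2=0$. Hence $b$ comes from an element $b_1+sb_2\in\pi_{30}(W_{11})$, whose stable class lies in $\pm\langle2s-t,\sigma^2,2\rangle$. Project this bracket to $S^{15}$ and to $S^{14}$. We find that $E^\infty b_2\in\langle2,\sigma^2,2\rangle=2\pi^s_{15}$, and that the projection of $b_1$ is stably in $\langle\eta,\sigma^2,2\rangle$.

Thus $b_2$ is an even multiple of $\rho$. In $V_{11}^{16}$ we have $2s\rho=t\rho$, so $b$ comes from $X_{11}$. Now apply (2.4). □

**Proposition 3.5.** The map $\pi_{30}(X_{11})\to\pi^{14}_{30}$ is onto, and
$$\pi_{29}(X_{11})=\pi_{29}(V_{11}^{13})\oplus\mathbb Z_2\{t\kappa\}.$$

*Proof.* The projections of $b$ and $t\rho$ generate $\pi^{14}_{30}$ modulo $\ker E^\infty=2\pi^{14}_{30}$, so they generate it. Hence $\pi_{29}(V_{11}^{13})$ injects into $\pi_{29}(X_{11})$.

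The class $\eta_{14}\kappa$ lifts to $t\kappa$, which has order $2$. If a nonzero multiple $j\rho_{14}$ lifts, then $2j\rho=0$, so it is $16\rho$. The stable boundary of $16\rho$ is $i\langle\eta,2,16\rho\rangle$. This is nonzero, because the kernel of $i:\pi^s_{17}\to\pi^s_{28}(P_{11}^{13})$ is $\eta\pi^s_{16}$. □

## 4. Determination of $\pi_{28}(R_{11}:2)$

We first record some metastable information. It is essentially known (compare [HM], [M1]), but we need it in the following form. Write $x[m]$ for the class of $x\in\pi^s_*$ on the $m$-cell, in the Atiyah–Hirzebruch spectral sequence for $\pi^s_*(P_n)$.

**Lemma 4.1.**

1. $\pi_{29}(V_{16})=0$, $|\pi_{30}(V_{16})|\le32$, and $\eta\sigma[22]\ne0$ in $\pi_{30}(V_{22})$.
2. $\pi_{31}(V_{17})$ is generated by $\sigma^2[17]$, $\kappa[17]$ and an element $g$. No element of $g+\operatorname{span}(\sigma^2[17],\kappa[17])$ lifts to $V_{15}$.

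*Proof.* All groups in the statement are stable. The differential $d_1$ is multiplication by $2$ on even cells. The differential $d_2$ is multiplication by $\eta$ on cells $m\equiv0,1\bmod4$. The differential $d_3$ is $\langle\eta,2,-\rangle$ for $m\equiv2\bmod4$ and $\langle2,\eta,-\rangle$ for $m\equiv0\bmod4$. The three $d_4$ used below are detected by $Sq^4$. This gives:

| Degree of source | Differentials after $d_1$ |
|---|---|
| 29 | $1[29]\to\eta[27]$; $\eta[28]\to\eta^2[26]$; $8\sigma[22]\to\mu[19]$; $\pi^s_8[21]\hookrightarrow\pi^s_9[19]$; $\mu[20]\to\eta\mu[18]$; $\eta\varepsilon[20]\to\zeta[17]$ |
| 30 | $\eta[29]\to\eta^2[27]$; $\eta^2[28]\to4\nu[26]$; $\nu[27]\to\nu^2[23]$; $\nu^2[24]\to\nu^3[20]$; $\mu[21]\to\eta\mu[19]$; $\eta\mu[20]\to4\zeta[18]$ |
| 31 | $\nu^2[25]\to\nu^3[21]$ |
| 32 | $\sigma[25]\to\eta\sigma[23]$; $\nu^2[26]\to\varepsilon[23]$; $\pi^s_8[24]\to\eta\pi^s_8[22]$ |

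Nothing remains in degree 29 on cells $m\ge16$. On cells $m\ge17$, degree 30 retains at most $\sigma[23]$, $\pi^s_8[22]$, $\eta^2\sigma[21]$ and $\zeta[19]$. Besides $\nu^2[25]$ and the classes on the 17-cell, degree 31 retains at most the following classes of order $2$:
$$1[31],\ \eta[30],\ \eta^2[29],\ 4\nu[28],\ 8\sigma[24],\ \mu[22],\ \eta\mu[21],\ 4\zeta[20].$$

The nine vector fields on $S^{31}$ give $y_{31}\in\pi^s_{31}(P_{22})$ of degree one on the 31-cell. Represent $\nu^2[25]$ in $\pi^s_{31}(P_{22})$ by $\nu[25]\circ\nu$, so that it vanishes in $ko$.

The group $\pi^s_{31}(P_{23})$ has order at most $64$, and $y_{31}$ generates $ko_{31}(P_{23})\cong\mathbb Z_{32}$. So $y_{31}$ and $\nu^2[25]$ generate $\pi^s_{31}(P_{23})$. Both lift to $P_{22}$, which proves $\eta\sigma[22]\neq0$.

The boundary $\pi^s_{31}(P_{22})\to\pi^s_{30}(P_{17}^{21})$ has source of order at most $2^7$ and target of order at most $8$. It is nonzero on $\nu^2[25]$. By (2.7), the boundary of $2y_{31}$ is not a multiple of that of $\nu^2[25]$. Hence the map is onto a group of order $8$, and $4y_{31}$ plus a multiple of $\nu^2[25]$ lifts to some $g\in\pi^s_{31}(P_{17})$.

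It follows that only $\sigma[23]$ and $\pi^s_8[22]$ contribute to $\pi^s_{30}(P_{17})$. So this group has order at most $8$, and (1) is proved. It also follows that $\pi^s_{31}(P_{17})$, modulo the classes on the 17-cell, has order at most $2^4\cdot2^2=64$. Those classes vanish in $ko$, while $g$ is $4$ times a generator of $ko_{31}(P_{17})\cong\mathbb Z_{256}$. Together with (2.7), this proves (2). □

Let $[\iota_7]\in R^8_7$ be the class with $J[\iota_7]=\sigma_8$. We quote from [HL, §§2–4] the facts
$$R^9_{14}=\operatorname{span}([\iota_7]_9\sigma',[\nu_5]_9\nu^2_8),\qquad R^{10}_{21}=\mathbb Z_2\{[\iota_7]_{10}\kappa_7\},$$
together with $\sigma_{10}\kappa_{17}\neq0$ and $\Delta\iota_{11}=[\iota_7]_{11}\nu_7$.

**Lemma 4.2.**

1. There is $y_{23}\in\pi_{23}(V_{16})$ with $\partial y_{23}=s\sigma$ in $\pi_{22}(W_{11})$.
2. $\Delta\kappa_{15}=0$.

*Proof.* (1) By (2.6), it suffices to show that $R^9_{14}\circ\sigma_{14}$ dies in $R^{10}_{21}$. The $J$-homomorphism is injective on $R^{10}_{21}$. We have $J([\iota_7]_{10}\sigma'\sigma_{14})=\pm\sigma_{10}\circ2\sigma_{17}^2=0$ and $\nu_8^2\sigma_{14}=0$.

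(2) In $\pi^s_{22}(P_{15})$, the classes $\eta[21]$, $\eta^2[20]$ and $\nu[19]$ support differentials as in the table above. Also $\sigma[15]=0$ by (1). So $\pi_{22}(V_{15})$ injects into $\pi_{22}(V_{16})$, with image in $\operatorname{span}(\nu^2[16])$.

The boundary of $\nu^2[16]$ in $\pi_{21}(W_{12})$ is $t\nu^2$, which has the nonzero component $\nu_{12}^3$. Therefore $R^{12}_{21}\to R^{15}_{21}$ is zero. In particular $[\iota_7]_{15}\kappa_7=0$.

Let $f:S^8\to BR_{15}$ be adjoint to $[\iota_7]_{15}$. The group $\pi_{15}(BR_{15})\cong\mathbb Z_2$ is generated by the adjoint of $\Delta\iota_{15}$. Hence
$$[f,f]=f\circ(2\sigma_8-E\sigma')=f\circ E\sigma'.$$
This element is nonzero, since $J([\iota_7]_{15}\sigma')=2\sigma_{15}^2\ne0$. So $\Delta\kappa_{15}$ is adjoint to $[f,f]\circ\kappa_{15}=\pm[f,f\circ E\kappa_7]=0$. □

**Proposition 4.3.** For $11\le n\le14$, the map $\partial:\pi_{30}(V_{16})\to\pi_{29}(W_n)$ has kernel of order $2$. Its image projects onto $\pi^{15}_{29}$ and meets $\pi_{29}(X_n)$ in $\mathbb Z_2\{t\kappa\}$.

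*Proof.* The image contains $s\sigma^2=\partial(y_{23}\sigma)$ and $t\kappa=\partial(\kappa[16])$. By Lemma 4.2(2), it also contains an element projecting to $\kappa_{15}$. So its order is at least $16$.

Since $Sq^8:H^{15}(P_{15})\to H^{23}(P_{15})$ is nonzero, $y_{23}$ has odd degree on the 23-cell. Thus $2y_{23}=\eta[22]$ in $\pi_{23}(V_{22})\cong\mathbb Z_4$. Put
$$x=(2y_{23}-\sigma[16])\circ\sigma_{23}.$$
It projects to $\eta\sigma[22]\ne0$, whereas $\partial x=t\sigma^2=0$ by Lemma 3.3. The source of $\partial$ has order at most $32$. Hence the kernel has order exactly $2$ and the image has order exactly $16$. □

*Proof of Theorem 1.1 at the prime 2.* Since $\pi_{29}(V_{16})=0$, the group $\pi_{29}(V_{11})$ is the cokernel of $\partial:\pi_{30}(V_{16})\to\pi_{29}(W_{11})$. Propositions 3.5 and 4.3 show that $\pi_{29}(V_{11}^{13})\to\pi_{29}(V_{11})$ is an isomorphism. Apply Proposition 3.2 and (2.6). □

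## 5. Determination of $\pi_{29}(R_n:2)$ $(11\le n\le14)$

**Lemma 5.1.** There are $\alpha\in\pi_{30}(V_{11})$ and $\tilde\omega\in\pi_{30}(X_{11})$ with $2\alpha=\tilde\omega$ in $\pi_{30}(V_{11})$, such that $\tilde\omega$ projects to an odd multiple of $\omega_{14}$.

*Proof.* The group $\pi_{29}(F_{11})$ has order at most $4$, and its image in $\pi_{29}(V_{11})$ contains $i\lambda'\ne0$. So the cokernel of $r:\pi_{30}(V_{11})\to\pi^s_{30}(P_{11})$ has order at most $2$.

The class $\theta_4\in\pi^s_{30}$ has order $2$ and Adams filtration $2$ [MaT]. The Kahn–Priddy map is split surjective and raises Adams filtration [KP]. Thus $\theta_4$ lifts to an element $\tau\in\pi^s_{30}(\mathbb RP^\infty)$ of order $2$ and filtration at most $1$. In this stem, the only nonzero class of filtration at most $1$ is $h_4[15]$ [A2]. Therefore $Sq^{16}$ is nonzero on the 15-dimensional class in the cone of $\tau$. This cannot happen in a space, so $\tau\in\pi^s_{30}(P_{11})$ is not in the image of $r$.

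Consequently $\beta=r(\alpha)$ or $r(\alpha)+\tau$ for some $\alpha$, and $r(2\alpha-b)=0$. By Lemma 3.4(1), $2\alpha-b$ comes from a stably trivial element $b'\in\pi_{30}(X_{11})$. Put $\tilde\omega=b+b'$. If necessary, add $s\rho$ to $\alpha$ and $t\rho$ to $\tilde\omega$. The projection of $\tilde\omega$ then has the same stable class as $\omega_{14}$. □

Put $c=\partial[\iota_{16},\iota_{16}]\in\pi_{30}(W_{11})$. It is stably trivial, so it lies in $\pi_{30}(X_{11})$ by (2.1). Define
$$A_n=\pi_{30}(X_n)/\operatorname{span}(c,\,t\eta\kappa).$$

**Lemma 5.2.** The image $G_n$ of $\pi_{30}(W_n)$ in $\pi_{30}(V_n)$ has index $2$. There is $w\in\pi_{30}(X_{11})$ such that
$$G_n=A_n/\operatorname{span}(t\rho+2w,\,32w).$$

*Proof.* The index is given by Proposition 4.3, and $G_n=\pi_{30}(W_n)/\partial\pi_{31}(V_{16})$.

The boundary is injective on $\pi^{16}_{30}$, so $\pi_{31}(V_{16})\to\pi_{31}(V_{17})$ is onto. Let $y_{17}\in\pi_{17}(V_{16})$ have degree one on the 17-cell. Then $\partial y_{17}=s\eta+u$ with $u\in\pi_{16}(X_{11})$. By Lemma 4.1(2), $\pi_{31}(V_{16})$ is generated by $\pi^{16}_{31}$, $y_{17}\sigma^2$, $y_{17}\kappa$ and a lift $\hat g$ of $g$.

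The boundaries of the generators other than $\hat g$ are
$$c,\qquad 2s\rho-t\rho,\qquad t\eta\kappa,\qquad 0,\qquad s\eta\kappa+u\kappa,$$
where the zero comes from Lemma 3.3. Their projections to $\pi^{15}_{30}$ span $\operatorname{span}(2\rho,\eta\kappa)$. By Lemma 4.1(2), the projection of $\partial\hat g$ lies outside this subgroup. After changing the generator $\hat g$, we may therefore write $\partial\hat g=s\rho+w$. Eliminating $s\eta\kappa$, of order $2$, and $s\rho$, of order $32$, gives the result. □

We locate $c$ by $K$-theory. Mahowald [M2] determined the order of the related element $\Delta[\iota_{2k},\iota_{2k}]$; here we need its first two nonzero components.

**Lemma 5.3.** For $m=6,7$ there is a homomorphism $e:\pi_{30}(W_{2m})\to\mathbb Q/\mathbb Z_{(2)}$ with the following properties.

- For $m=7$, both $e(c)$ and $e(i[\iota_{14},\iota_{14}]\nu)$ have order $2$.
- For $m=6$, both $e(c)$ and $e(ia)$ have order $8$.

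*Proof.* We work integrally and localize at the end. Write $V=V_{2m}^{16}=G/H$, where $G=Spin(17)$ and $H=Spin(2m)$. Let $\pm x_1,\dots,\pm x_8$ be the nonzero weights of the vector representation. Let $q_j\in R(G)$ be the $j$-th elementary symmetric function of the elements $e^{x_l}+e^{-x_l}-2$. Let $D$ be the spin representation of $G$, and $D^\pm$ the half-spin representations of $H$. Their characters give
$$D^2=\sum_{j=0}^84^{8-j}q_j,\qquad D|_H=2^{8-m}(D^++D^-),\qquad D^+D^-=\sum_{j=0}^{m-1}4^{m-1-j}q_j|_H.$$
Hence the element
$$z=2^{2m-9}(D-256)-\sum_{j=1}^{m-1}4^{m-1-j}q_j\in\tilde K(BG)$$
restricts on $BH$ to the product $-(D^+-2^{m-1})(D^--2^{m-1})$.

The pull-back of $z$ along $\Sigma\Omega V\to V\to BH\to BG$ thus has two null-homotopies. One comes from the fibre sequence, and the other from the null-homotopy of the reduced diagonal of a suspension. Their difference is a map $\bar z:\Omega V\to\Omega^2BU$. On elements of $\pi_{4k-1}(V)$ that come from $\pi_{4k}(BG)$, this map is evaluation of $z$, up to sign. For $m\le k\le8$, every element has a nonzero multiple of this form.

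On a bundle over $S^{4k}$ products of reduced classes vanish. The first character identity then gives $z=\sum_{j=m}^84^{m-1-j}q_j$. Newton's identities give
$$\operatorname{ch}q_j=(-1)^{k-j}\,\tfrac kj\,c_{jk}\,p_k,$$
where $p_k$ is the Pontryagin class and $c_{jk}$ is the coefficient of $x^{2k}$ in $(e^x+e^{-x}-2)^j$. We have $c_{kk}=1$, $c_{7,8}=7/12$ and $c_{6,8}=29/240$. So $z=p_m/4$ for $k=m$, while for $k=8$
$$z=-\tfrac5{48}\,p_8\quad(m=7),\qquad z=\tfrac{41}{2880}\,p_8\quad(m=6).$$

Suppose the characteristic class of a $(2k+1)$-plane bundle over $S^{4k}$ projects to $N[\iota_{2k},\iota_{2k}]$. Then $p_k=\pm8N$. Indeed, on the sphere bundle $p_k$ is the square of the vertical Euler class. That class restricts to twice a generator on the fibre, and the Whitehead square has Hopf invariant $\pm2$.

Therefore $\bar z(i[\iota_{2m},\iota_{2m}])=\pm2$. On a lift of $N[\iota_{16},\iota_{16}]$ to $\pi_{31}(V)$, the value of $\bar z$ is $\pm5N/6$ for $m=7$ and $\pm41N/360$ for $m=6$.

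The groups $\pi_{30}(W_{2m})$ and $\pi_{31}(W_{2m})$ are finite. We can therefore define $e$ as the map induced by $\bar z$,
$$\pi_{30}(W_{2m})\cong\pi_{30}(\Omega W_{2m};\mathbb Q/\mathbb Z)\to\pi_{30}(\Omega^2BU;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z.$$
If $Nc=0$, extend the adjoint of $c$ over $S^{29}\cup_Ne^{30}$. In $\Omega V$ this extension factors through the top cell, by a lift of $\pm N[\iota_{16},\iota_{16}]$. Hence $e(c)=\pm5/6$ for $m=7$ and $\pm41/360$ for $m=6$.

Finally, $e(i[\iota_{2m},\iota_{2m}]\gamma)=\pm2e_{\mathbb C}(\gamma)$, where $e_{\mathbb C}$ is Adams's invariant [A1]. Since $e_{\mathbb C}(\nu)=\pm1/12$ and $e_{\mathbb C}(\sigma)=\pm1/240$, the lemma follows. □

**Proposition 5.4.** We have
$$A_{14}=\mathbb Z_2\{\tilde\omega\}\oplus\mathbb Z_2\{t\rho\},\qquad A_{13}=\mathbb Z_4\{\tilde\omega\}\oplus\mathbb Z_2\{i\bar\mu\}\oplus\mathbb Z_4\{t\rho\}.$$

*Proof.* In $\pi^{14}_{30}$, the element $c$ lies in $\mathbb Z_4\{2\omega\}$ by (2.1), and generates it by Lemma 5.3. The element $t\eta\kappa$ projects to $\eta_{14}^2\kappa=0$. This gives $A_{14}$.

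The group $\pi^{13}_{30}\cong\pi^s_{17}$ injects into $\pi^s_{30}(P_{13}^{14})$. By Proposition 3.5, $r:\pi_{30}(X_{13})\to\pi^s_{30}(P_{13}^{14})$ is onto, and its kernel is $\mathbb Z_4\{c\}$. By (2.5),
$$\pi^s_{30}(P_{13}^{14})=\mathbb Z_4\{\tilde\omega\}\oplus\mathbb Z_4\{t\rho\}\oplus\mathbb Z_2\{i\nu\kappa\}\oplus\mathbb Z_2\{i\bar\mu\},\qquad 2\tilde\omega=i\varepsilon^*.$$
The element $t\eta\kappa\in i\langle2,\eta,\eta\kappa\rangle$ removes the third summand. □

**Proposition 5.5.** We have
$$A_{12}=\mathbb Z_8\{\tilde\omega\}\oplus\mathbb Z_8\{i\xi_{12}\}\oplus\mathbb Z_4\{ia\}\oplus\mathbb Z_2\{i\eta\bar\mu\}\oplus\mathbb Z_2\{s_{13}\varepsilon^*\}\oplus\mathbb Z_2\{s_{13}\bar\mu\}\oplus\mathbb Z_4\{t\rho\}.$$

*Proof.* The sequence
$$0\to\pi^{12}_{30}\to\pi_{30}(X_{12})\to\pi_{30}(X_{13})\to0$$
is exact. On the left, $\pi^{13}_{31}$ lifts by $s_{13}$, and $\pi^{14}_{31}=E^2\pi^{12}_{29}$ lifts to $P_{13}^{14}\subset P_{12}^{14}$ by coextensions. On the right, the boundary to $\pi^{12}_{29}$ is stably zero, hence zero.

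Let $\partial':\pi_{30}(X_{12})\to\pi^{11}_{29}$ be the boundary map. It extends $d$, and it vanishes on $c$, $\tilde\omega$, $t\rho$ and $t\eta\kappa$, since these come from $X_{11}$. Now $4c\in\pi^{12}_{30}$ lies in $\ker d\cap\ker E^\infty=\mathbb Z_{16}\{a\}$. By Lemma 5.3 it is an odd multiple of $4a$. Thus
$$0\to\pi^{12}_{30}/(4a)\to A_{12}\to A_{13}\to0$$
is exact, and $|A_{12}|=2^{13}$.

By the preceding proof, $2\tilde\omega\equiv s_{13}\varepsilon^*+i\gamma\bmod c$ for some $\gamma\in\pi^{12}_{30}$. Applying $\partial'$ gives $d\gamma=-\eta_{11}\varepsilon^*_{12}$. This element has trivial Hopf invariant, order $2$, and stable class $4\nu^*$. The first property and Lemma 3.1 give
$$\gamma=k_1a+k_2E\xi'+k_3E\lambda'+k_4\eta\bar\mu,\qquad d\gamma=2k_2\xi'+2k_3\lambda'.$$
The stable class forces $k_2$ to be odd. The order then forces $k_3$ to be odd.

Hence $\gamma$ can replace $E\lambda'$ as a generator of $\pi^{12}_{30}/(4a)$. It follows that the seven listed elements generate $A_{12}$. In $A_{12}$ we have $8\tilde\omega=4i\gamma=0$. Also $4t$ is a multiple of $i\nu_{12}$, so $4t\rho=0$ by (2.3). Each generator therefore has at most the stated order. The product of these orders is $2^{13}$, so the sum is direct. □

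**Proposition 5.6.** There are lifts $\tilde a,\tilde m\in\pi_{30}(V_{11}^{12})$ of $a$ and $\eta_{12}\bar\mu$ such that
$$A_{11}=\mathbb Z_8\{\tilde\omega\}\oplus\mathbb Z_4\{\tilde a\}\oplus\mathbb Z_2\{\tilde m\}\oplus\mathbb Z_2\{i\bar\sigma\}\oplus\mathbb Z_8\{t\rho\}.$$

*Proof.* The image of $\partial'$ has order $32$, by Propositions 3.2 and 3.5. So the image of $A_{11}$ in $A_{12}$ has order $2^8$. It must be
$$\mathbb Z_8\{\tilde\omega\}\oplus\mathbb Z_4\{ia\}\oplus\mathbb Z_2\{i\eta\bar\mu\}\oplus\mathbb Z_4\{t\rho\}.$$
The kernel of $A_{11}\to A_{12}$ is the image $B$ of $\pi^{11}_{30}$. Since $i\xi'=0$ and $i\lambda'$ is divisible by $2$, this image is spanned by $i\bar\zeta$ and $i\bar\sigma$, each of order at most $2$. We show that these two elements are independent in $\pi^s_{30}(P_{11}^{14})$.

First, the boundary of $i\bar\sigma$ in $\pi^s_{29}(P_7^{10})$ is $i\nu\bar\sigma$, because $\Delta\iota_{11}=[\iota_7]_{11}\nu_7$. Recall from [MT], [Mi] that
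$$\pi^s_{20}=\mathbb Z_8\{\bar\kappa\},\qquad\pi^s_{21}=\operatorname{span}(\eta\bar\kappa,\sigma^3),\qquad\pi^s_{22}=\mathbb Z_2\{\nu\bar\sigma\}\oplus\mathbb Z_2\{\varepsilon\kappa\},$$
with $4\bar\kappa=\nu^2\kappa$ and $\eta^2\bar\kappa=\varepsilon\kappa$. The kernel of $i:\pi^s_{22}\to\pi^s_{29}(P_7^{10})$ is spanned by $\eta\pi^s_{21}$ and $\langle\eta,2,\nu^2\kappa\rangle\ni\varepsilon\kappa$. It does not contain $\nu\bar\sigma$, so $i\bar\sigma\ne0$.

Second, $t=2s$ in $P_{11}$, and $s$ generates $ko_{15}(P_{11})\cong\mathbb Z_{16}$. So $ko_{15}(P_{11}^{14})$, which has order at most $8$, is $\mathbb Z_8\{t\}$. By periodicity $ko_{31}(P_{11}^{14})=\mathbb Z_8\{tv^2\}$, where $v$ is the Bott class. On this group $\psi^3-1$ is multiplication by $3^8-1$, hence zero.

Let $\mathbf j$ be the fibre of $\psi^3-1:ko\to ko\langle4\rangle$. The boundary of $v^2$ in $\pi_{15}\mathbf j$ is an odd multiple of $\rho$. Thus $t\rho$ has order $8$ in $\mathbf j_{30}(P_{11}^{14})$. The class $i\bar\sigma$ vanishes there, since the image of $\bar\sigma$ in $\pi_{19}\mathbf j\cong\mathbb Z_8$ is divisible by $2$. As $4t\rho$ vanishes in $X_{12}$, we get $4t\rho\equiv i\bar\zeta\bmod i\bar\sigma$. This proves the independence.

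The element $t\eta\kappa$ is stably nonzero already in $P_{13}^{14}$. Therefore $B\cong(\mathbb Z_2)^2$ injects into $\pi^s_{30}(P_{11}^{14})/(t\eta\kappa)$, and the remaining extensions can be decided stably.

By (2.5) and the relations $4\eta\nu^*=0$ and $\eta^2\bar\mu=4\bar\zeta$, the group $\pi^s_{30}(P_{11}^{12})$ has exponent $2$. Since $\pi^s_{16}$ and $\pi^s_{17}$ also have exponent $2$, the group $\pi^s_{30}(P_{11}^{14})$ is killed by $8$. The elements $8\tilde\omega$, $4\tilde a$, $2\tilde m$ and $8t\rho$ lie in $B$ and are stably trivial. Hence they vanish in $A_{11}$. □

*Proof of Theorem 1.2 at the prime 2.* In each of Propositions 5.4–5.6 we have
$$A_n=A_n'\oplus\mathbb Z_N\{t\rho\},$$
where $A'_n$ is the sum of the other displayed summands, and both $2N$ and $8$ kill $A_n$. Hence $32w=0$. Moreover $t\rho+2w$ has order $N$ and generates another complement of $A_n'$. Lemma 5.2 gives $G_n\cong A_n'$, with the same generators.

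In $\pi_{30}(V_{14})$ we have $2\alpha=\tilde\omega\neq0$, while $2G_{14}=0$. So $\alpha\notin G_n$ for every $n$ with $11\le n\le14$. Since $G_n$ has index $2$, the group $\pi_{30}(V_n)$ is obtained from $G_n$ by replacing the summand generated by $\tilde\omega$ with the cyclic group of twice its order generated by $\alpha$.

Finally apply (2.6). The boundary of $s_{13}$ in $R^{12}_{12}$ is a lift $[\eta_{11}]$, and $a$ is an odd multiple of $[\iota_{12},\iota_{12}]\sigma_{23}$. This gives the generators in the theorem. □

## 6. Determination of odd components

**Proposition 6.1.** The groups in Theorems 1.1 and 1.2 are finite and have no odd torsion.

*Proof.* Localize at an odd prime $p$. As recalled in [HL, §7], there are isomorphisms
$$\pi_k(R_{2m+1})\cong\pi_k(Sp(m)),\qquad\pi_k(R_{2m+2})\cong\pi_k(R_{2m+1})\oplus\pi_k(S^{2m+1}).$$
The groups $\pi_{29}(S^{11})$ and $\pi_{29}(S^{13})$ [T], as well as $\pi_{28}(Sp)$ and $\pi_{29}(Sp)$, vanish at $p$. It is therefore enough to show that $\pi_{29}(Sp/Sp(5))$, $\pi_{30}(Sp/Sp(5))$ and $\pi_{30}(Sp/Sp(6))$ vanish.

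These groups are stable. The relevant cells of $Sp/Sp(5)$ have dimensions $23$, $27$ and $31$, and $Sp/Sp(6)$ has the last two. The first group vanishes because the stems $6$ and $2$ do. In degree $30$, only $p=3$ and $p=5$ contribute.

For $p=5$, the operation $\mathcal P^1$ links the cells $23$ and $31$, which kills the only class. For $p=3$, it links $23$ to $27$ and $27$ to $31$. The group $\pi^s_{30}(S^{23}\cup_{\alpha_1}e^{27})$ is cyclic of order $9$. The attaching map of the 31-cell generates both this group and its quotient $\pi^s_{30}(S^{27})$. □

This completes the proofs of Theorems 1.1 and 1.2.
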